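\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Lat}{\mathsf{L}}
\newcommand{\Sq}{\mathsf{Sq}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Hx}{\mathsf{Hx}}
\newcommand{\Dom}{\mathsf{D}}
\newcommand{\avec}{\mathsf{a}}
\newcommand{\evec}{\mathsf{e}}
\newcommand{\df}{\mathbf{d}}
\newcommand{\codf}{\boldsymbol{\delta}}
\newcommand{\Lap}{\boldsymbol{\Delta}^{*}}
\newcommand{\Num}{\mathcal{K}^{*}}
\newcommand{\Pos}{\mathscr{M}}
\newcommand{\Paths}{\mathscr{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Tran}{\mathcal{B}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Lag}{\mathcal{L}}
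\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ev}{\varphi_{\mathrm{e}}}
\newcommand{\od}{\varphi_{\mathrm{o}}}
\DeclareMathOperator{\dist}{dist}

\title[Large deviations for screw dislocations]{A direct proof of the
Large Deviations Principle for thermally--driven screw dislocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hudson proved a Large Deviations Principle for screw dislocations which
hop at rates set by the energy barriers of a lattice model, and showed
that the most probable path obeys Discrete Dislocation Dynamics with an
explicit mobility. We give a short proof which starts from the lattice
energy and treats the square, triangular and hexagonal lattices
together. The barrier is found exactly from the Cauchy--Schwarz
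inequality. Its leading variable part is an energy difference, so the
likelihood ratio between the dislocations and free random walks
telescopes, and Varadhan's lemma applies. We also correct the rate
functional on paths which touch the boundary of the state space.
\end{abstract}

\maketitle

\section{Introduction}
A crystal deforms plastically when its dislocations move. A straight
screw dislocation is pinned by the lattice, and at low temperature it
advances only when a thermal fluctuation carries it over the barrier to
a neighbouring site. Discrete Dislocation Dynamics \cite{BC} replaces
these random hops by a deterministic law relating velocity to force.

Hudson \cite{H} derived the second description from the first. His main
result, \cite[Theorem~3.4]{H}, is a Large Deviations Principle for the
hopping process, together with the equation of its most probable path.
It rests on two further theorems, about equilibria and about energy
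barriers. Here we prove all three by a shorter route, using no result of
\cite{H}.

\subsection{Kinetic Monte Carlo models for screw dislocations}
In a Kinetic Monte Carlo (KMC) model, a system jumps between local
minima of its energy at a rate proportional to $e^{-\beta\Tran}$, where
$\Tran$ is the barrier to be crossed and $\beta$ is the inverse
temperature. The energy used in \cite{H} is an anti--plane lattice
energy, set in the framework of \cite{AO}; local minima containing
dislocations had been found in \cite{ADGP,HO}. Related KMC models with
many dislocations were later studied in \cite{HMP,HJM}. We know of no
proof of Hudson's theorem other than the original one.

\subsection{Energy barriers}
We keep two ideas from \cite{H}: equilibrium strains are differences of
Green's functions on the dual lattice, and the transition state
interpolates between two of them. In \cite{H} the Green's functions are
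estimated using harmonic measure and elliptic regularity at the corners
of the domain. The transition state is found by proving that it exists,
deriving necessary conditions, and solving them.

We need only uniform convergence of the regular part of the Green's
function, which the maximum principle provides, and one interior
estimate. Both techniques are classical \cite{Ge,Du}, and much more
general convergence results appear in \cite{CS}. For the barrier, the
Cauchy--Schwarz inequality gives a lower bound which the straight path
attains. This is the usual variational argument for an effective
resistance \cite{DS}, and the answer has the form of Marcus' formula for
the crossing of two parabolas \cite{Ma}.

\subsection{Upscaling via a change of measure}
The Large Deviations Principle is obtained in \cite{H} from the theory
of Feng and Kurtz \cite{FK}, through nonlinear semigroups, a comparison
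principle for viscosity solutions and a control representation. The
triangular lattice requires in addition a corrector and a separate proof
that the Hamiltonian is convex.

We compare the process with independent simple random walks. The
logarithm of the likelihood ratio is a sum over jumps plus a time
integral. The sum telescopes to an energy difference. The integral
depends continuously on the path, once we record the time each walk
spends on either sublattice. Varadhan's lemma then applies, for all
three lattices at once. This device is familiar for diffusions with a
gradient drift, where It\^o's formula does the telescoping; see for
instance \cite[Chapter~X]{dH}.

Besides textbook facts, we quote two results. One is the expansion of
the Green's function of the infinite lattice, a version of which is also
quoted in \cite{H}. The other, a decomposition of semialgebraic sets
\cite{KO}, is needed only for paths which touch the boundary of the
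state space and then move on. On such paths the functional given in
\cite{H} has to be amended; see \S\ref{sec:remarks}.

\subsection{Structure and notation}
The setting is described in \S\ref{sec:prelim} and the three theorems
are stated in \S\ref{sec:results}. They are proved in
\S\ref{sec:equil}, \S\ref{sec:barrier} and \S\ref{sec:ldp}. Throughout,
$n$ is large, $C$ denotes constants independent of $n$, and error terms
are uniform over dislocation configurations and hops.

\section{Preliminaries}\label{sec:prelim}

\subsection{The lattices and their duals}
Let $\Lat$ be the square, triangular or hexagonal lattice ($\Sq$, $\Tr$
or $\Hx$) with bonds of unit length. We identify each face with its
barycentre, a vertex of the dual lattice $\Lat^*$, and write $p\sim q$
for adjacent faces. Let $\evec_j$ and $\avec_j$ be the unit vectors at
angles $(j-1)\pi/2$ and $(j-1)\pi/3$, and put
\[
S:=\begin{cases}
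\{\evec_j: 1\le j\le4\}&\Lat=\Sq,\\
\{\sqrt3\,\avec_j^\perp: 1\le j\le 6\}&\Lat=\Hx,\\
\{\frac13(\avec_{2j-1}+\avec_{2j}): 1\le j\le3\}&\Lat=\Tr.
\end{cases}
\]
There are $\Num\ge3$ vectors in $S$, of common length $d^\Lat$. The
neighbours of $p\in\Lat^*$ form the set $p+\sigma S$ for a sign
$\sigma$, \emph{which is reversed by each step}. In the first two cases
$S=-S$, and the initial sign may be chosen freely.

Set $\Lap f(p):=\sum_{q\sim p}(f(p)-f(q))$. We have $\sum_S s=0$, and
$\sum_S s\otimes s$ is a multiple of the identity. By Taylor's theorem,
$\Lap f$ is therefore controlled by the second derivatives of a smooth
function $f$, and by its third derivatives if $f$ is harmonic.

\subsection{Finite lattice subcomplexes}
Let $\Dom$ be a closed convex lattice polygon. As in \cite{H}, $\Dom_n$
is the largest induced subcomplex of $\Lat$ such that it and its dual
lie in $n\Dom$ and are connected and simply connected. In particular it
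contains all cells further than $C$ from the complement of $n\Dom$. Let
$F_n\subset\Lat^*$ be its set of faces, and $\partial F_n$ the set of
other faces adjacent to these. A vertex of $\Dom_n$ is \emph{exterior}
if it has a neighbour outside $\Dom_n$. Both $\partial F_n$ and the set
of exterior vertices lie in $n\Dom$, at bounded Hausdorff distance from
$\partial(n\Dom)$.

Functions on the vertices, oriented bonds and faces of $\Dom_n$ are
called $0$--, $1$-- and $2$--forms, and carry the $\ell^2$ inner product
and norm. The operator $\df$ takes differences of a $0$--form along
bonds, and sums a $1$--form anticlockwise around faces. By simple
connectedness, a $1$--form $\alpha$ has $\df\alpha=0$ exactly when
$\alpha=\df v$ for some $v$. We extend $2$--forms by zero outside $F_n$.
The adjoint $\codf$ of $\df$ then sends a $2$--form $g$ to its
differences across bonds, and $\df\codf g=\Lap g$ on $F_n$.

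\subsection{Dislocation configurations}
The \emph{bond--length $1$--forms} of a $0$--form $u$ are the elements
of
\[
[\df u]:=\{\alpha:\ \|\alpha\|_\infty\le\tfrac12,\
\alpha-\df u\text{ is integer--valued}\},
\]
and $u$ \emph{contains} the configuration $\mu$ if $\df\alpha=\mu$ for
some $\alpha\in[\df u]$.

Fix $\eps>0$ and Burgers vectors $b_1,\dots,b_m\in\{\pm1\}$. Let
$\Pos_n$ consist of the configurations $\mu=\sum_ib_i\one_{p_i}$ whose
\emph{cores} $p_i\in F_n$, regarded as polygons, are at distance at
least $\eps n$ from each other and from the exterior vertices. Cores are
labelled, and we identify $\mu$ with $x=(p_1,\dots,p_m)/n\in\R^{2m}$.
A \emph{hop} moves one core to an adjacent face, and $\partial\Pos_n$ is
the set of states from which some hop leaves $\Pos_n$. The limiting
state space is $\Pos:=\{\rho\ge\eps\}$, where
\[
\rho(x):=\min\Big\{\min_{i\ne j}|x_i-x_j|,\
\min_i\dist(x_i,\R^2\setminus\Dom)\Big\}.
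\]
A positive value of $\rho$ can always be lowered by moving one core
slightly. Hence the interior of $\Pos$ is $U:=\{\rho>\eps\}$, and
$\partial\Pos=\{\rho=\eps\}$.

\begin{lemma}\label{lem:geom}
The set $U$ contains $\Pos_n$, and also the segment joining any two
states of $\Pos_n$ which differ by a hop. Every $x\in(\frac1n\Lat^*)^m$
with $\rho(x)\ge\eps+C/n$ lies in $\Pos_n\setminus\partial\Pos_n$.
\end{lemma}

\begin{proof}
The second claim is immediate from the description of $\Dom_n$. For the
first, let $y$ be the unscaled position of a core, in a state or during
a hop. A disc about $y$ of fixed radius $r_0>0$ is covered by the one or
two closed faces which the core occupies. So $y$ is at least
$\eps n+r_0$ away from the other cores and from the exterior vertices.
Let $z$ be a nearest point to $y$ on $\partial(n\Dom)$, and $w$ an
exterior vertex with $|w-z|\le C$. Convexity gives
$(w-z)\cdot(z-y)\le0$, whence
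$(\eps n+r_0)^2\le|w-y|^2\le|z-y|^2+C^2$. Thus $|z-y|>\eps n$ for large
$n$.
\end{proof}

\section{Main Results}\label{sec:results}

\subsection{Energy and equilibria}
For fixed $\lambda>0$, the energy of a $0$--form $u$ is the sum over
bonds
\[
E_n(u):=\tfrac12\lambda\sum_{e}\dist(\df u(e),\Z)^2 .
\]
It equals $\frac12\lambda\|\alpha\|^2$ for each $\alpha\in[\df u]$. A
\emph{locally stable equilibrium} is a local minimiser of $E_n$. Two
$0$--forms are \emph{equivalent} if they differ by a constant plus an
integer--valued function. Let $G_\mu$ solve $\Lap G_\mu=\mu$ on $F_n$,
with $G_\mu=0$ elsewhere.

\begin{theorem}[cf.\ {\cite[Theorem 3.1]{H}}]\label{th:equil}
For large $n$, each $\mu\in\Pos_n$ is contained in a locally stable
equilibrium $u_\mu$, which is unique up to equivalence. Its only
bond--length $1$--form is $\alpha_\mu:=\codf G_\mu$.
\end{theorem}

\subsubsection*{Strategy of proof}
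The form $\alpha_\mu$ is the solution of $\df\alpha=\mu$ of least norm,
so the only issue is to show that $\|\alpha_\mu\|_\infty<\frac12$.

\subsection{Energy barriers}
Let $\mu,\nu\in\Pos_n$ differ by a hop. Let $\Gamma_n(\mu\to\nu)$ be the
set of continuous paths $\gamma$ of $0$--forms such that $\gamma(0)$ and
$\gamma(1)$ are equivalent to $u_\mu$ and $u_\nu$, and
$\df\alpha\in\{\mu,\nu\}$ for all $t\in[0,1]$ and all
$\alpha\in[\df\gamma(t)]$. The barrier is
\[
\Tran_n(\mu\to\nu):=\min_{\gamma\in\Gamma_n(\mu\to\nu)}\
\max_{t\in[0,1]}\big[E_n(\gamma(t))-E_n(u_\mu)\big].
\]
Put $\kappa:=1/(2\pi d^\Lat)$. For $y$ inside $\Dom$, let $h(\cdot,y)$
be the harmonic function on $\Dom$ with boundary values
$\kappa\log|\cdot-y|$. Then $\mathcal G(x,y):=h(x,y)-\kappa\log|x-y|$ is
a multiple of the Dirichlet Green's function, so $h$ is smooth and
symmetric inside $\Dom\times\Dom$. The \emph{renormalised energy}
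\[
\E(x):=\tfrac12\sum_ih(x_i,x_i)+\sum_{i<j}b_ib_j\,\mathcal G(x_i,x_j)
\]
is smooth on $\{\rho>0\}$, with
\begin{equation}\label{eq:force}
\partial_i\E(x)=\nabla_1h(x_i,x_i)
+\sum_{j\ne i}b_ib_j\nabla_1\mathcal G(x_i,x_j).
\end{equation}

\begin{theorem}[cf.\ {\cite[Theorem 3.2]{H}}]\label{th:barrier}
Let $\mu\in\Pos_n$ have positions $x$, and let $\nu\in\Pos_n$ arise from
it by the hop $p_i\mapsto p_i+s$. For large $n$ the minimum above is
attained, and
\[
\Tran_n(\mu\to\nu)=\lambda c_0+\frac{\lambda}{2n}\,
\partial_i\E(x)\cdot s+o(n^{-1}),
\qquad c_0:=\frac18-\frac1{4\Num}.
\]
\end{theorem}

\subsubsection*{Strategy of proof}
Every admissible path must stretch the bond crossed by the core to
length $\frac12$. This is one linear constraint on a quadratic energy,
and the straight path meets it at least cost.

\subsection{The KMC model and its asymptotics}
Let $X^n$ be the Markov process on $\Pos_n$ which stops on reaching
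$\partial\Pos_n$, and otherwise makes each hop $\mu\to\nu$ at rate
$\mathcal T_n\,\mathcal A_n(\mu\to\nu)\,e^{-\beta\Tran_n(\mu\to\nu)}$.
Here $\mathcal T_n$ is the timescale of observation, and the prefactor
is assumed to satisfy $\mathcal A_n=\mathcal A_0+o(1)$ with
$\mathcal A_0>0$. The regime of \cite{H} is $n\to\infty$ with
$\lambda$, $\mathcal A_0$ and
\[
A:=\frac{\mathcal T_n\mathcal A_0e^{-\beta\lambda c_0}}{n},
\qquad B:=\frac{\beta\lambda}{2n}
\]
fixed. By Theorem~\ref{th:barrier}, core $i$ then hops by $s$ at rate
\begin{equation}\label{eq:rates}
nA\exp\big(\xi_i(x)\cdot s+o(1)\big),
\qquad\text{where}\quad \xi_i(x):=-B\,\partial_i\E(x).
\end{equation}
Let $\varphi(\theta):=A\sum_{s\in S}e^{\theta\cdot s}$, with even and
odd parts $\ev$ and $\od$. Writing $\xi_i=\xi_i(x)$, define
\begin{align}
\Ham(x,\theta)&:=\sum_{i=1}^m\Big[\sqrt{\od(\xi_i)^2
+\varphi(\xi_i+\theta_i)\,\varphi(-\xi_i-\theta_i)}-\ev(\xi_i)\Big],
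\label{eq:Ham}\\
\Lag(x,v)&:=\sup_{\theta\in\R^{2m}}\{\theta\cdot v-\Ham(x,\theta)\}.
\notag
\end{align}
Fix $T>0$, and let $\Paths$ be the set of uniform limits of continuous
paths $[0,T]\to U$. For $x\in\Paths$, let $\tau(x)$ be the least $t$
such that $x(t)\in\partial\Pos$ and $x$ is constant on $[t,T]$; if there
is none, let $\tau(x):=T$. Given $x_0$, set
\[
\J_T(x):=\int_0^{\tau(x)}\Lag(x,\dot x)\dt
\]
if $x\in\Paths$ is absolutely continuous with $x(0)=x_0$, and
$\J_T(x):=+\infty$ otherwise.

\begin{theorem}[cf.\ {\cite[Theorem 3.4]{H}}]\label{th:main}
Let $\Lat$ be $\Sq$, $\Hx$ or $\Tr$, and suppose that the initial states
$X^n_0\in\Pos_n$ converge to $x_0\in U$. Then $X^n$ satisfies a Large
Deviations Principle at speed $n$ in the Skorokhod space
$\mathrm D([0,T];\Pos)$, with good rate function $\J_T$. The same holds
in $\mathrm D([0,\infty);\Pos)$ with good rate function $\sup_T\J_T$.

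The rate function vanishes on the unique solution of
\begin{equation}\label{eq:DDD}
\dot x_i=\mathcal M^\Lat_{A,B}[-\partial_i\E(x)]\quad(1\le i\le m),
\qquad x(0)=x_0,
\end{equation}
stopped when it reaches $\partial\Pos$, and every minimiser agrees with
this solution up to that time. The mobility is
\[
\mathcal M^\Lat_{A,B}[f]=\begin{cases}
\displaystyle A\sum_{s\in S}\sinh(Bf\cdot s)\,s&\Lat=\Sq,\ \Hx,\\[4mm]
\displaystyle\frac{A\sum_{j=1}^6\sinh(Bf\cdot\avec_j)\,\avec_j}
{2\sum_{s\in S}\cosh(Bf\cdot s)}&\Lat=\Tr.
\end{cases}
\]
\end{theorem}

\subsubsection*{Strategy of proof}
We start from free random walks, introduce the forces by a change of
measure, and finally stop the process.

\subsection{Remarks on the statements}\label{sec:remarks}
Our statements depart from those printed in \cite{H} in three ways.

\subsubsection*{Normalisation}
The coefficient $\kappa$ is dictated by \eqref{eq:kernel} below, and
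replaces the coefficient $1/(\mathcal V\pi)$ of \cite{H}. We normalise
$\E$ so that its gradient has the form \eqref{eq:force} used in
\cite[\S6.2]{H}. For $\Lat=\Hx$ the hop vectors are written $\avec_j$ in
\cite{H}; we keep their actual length and orientation.

\subsubsection*{The initial point}
The statement in \cite{H} does not exclude $x_0\in\partial\Pos$, but it
can fail there. Take $m=1$, with $X^n_0\in\partial\Pos_n$ for odd $n$
and $\dist(X^n_0,\partial\Pos)\ge n^{-1/2}$ for even $n$. For odd $n$
the process never moves. For even $n$, prescribing $O(n)$ hops shows
that it travels a fixed distance with probability at least $e^{-Cn}$. No
rate function is compatible with both.

\subsubsection*{Paths which touch the boundary}
The Hamiltonian \eqref{eq:Ham} is that of \cite[\S6]{H}, and $\J_T$ is
the action found there on paths which avoid $\partial\Pos$ or stop at
their first visit. In \cite{H}, motion along $\partial\Pos$ has infinite
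cost. That functional is not lower semicontinuous: for $m=1$, a
Lipschitz path running along a side of $\Pos$ is the limit of its
contractions towards $x_0$, whose actions are bounded.

\section{Proof of Theorem~\ref{th:equil}}\label{sec:equil}

\subsection{The Green's function of the full lattice}
We use the following result of Kenyon \cite{Ke} and B\"ucking
\cite{Bu}; it is \cite[Theorem~2.5]{CS} with all edge weights equal to
$1/d^\Lat$. For each $q\in\Lat^*$ there is a unique function
$a(\cdot,q)$ of sublinear growth with $a(q,q)=0$ and
$\Lap a(\cdot,q)=-\one_q$, and for a constant $c_\Lat$,
\begin{equation}\label{eq:kernel}
a(p,q)=\kappa\log|p-q|+c_\Lat+O(|p-q|^{-2}).
\end{equation}
Green's identity on large discs shows that $a(p,q)=a(q,p)$, and
rotational symmetry gives $a(p,q)=1/\Num$ for $p\sim q$.

For $z\sim z'$, consider $k:=a(\cdot,z')-a(\cdot,z)$, which solves
$\Lap k=\one_z-\one_{z'}$. By \eqref{eq:kernel},
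\begin{equation}\label{eq:dipole}
|k(p)|\le\frac{C}{1+|p-z|},\qquad
|k(p')-k(p)|\le\frac{C}{(1+|p-z|)^2}\quad\text{for }p'\sim p.
\end{equation}
Since $k(z)=-k(z')=1/\Num$, the maximum principle gives $|k|\le1/\Num$,
that is,
\begin{equation}\label{eq:third}
|a(z',q)-a(z,q)|\le1/\Num\qquad\text{for all }q.
\end{equation}

\begin{lemma}\label{lem:interior}
For $f:\Lat^*\to\R$, neighbours $z\sim z'$ and large $r$,
\[
|f(z')-f(z)|\le Cr^{-1}\max_{B_r(z)}|f|+Cr\max_{B_r(z)}|\Lap f|.
\]
\end{lemma}

\begin{proof}
Take a smooth cutoff $\chi$, equal to $1$ on $B_{r/4}(z)$ and to $0$
outside $B_{r/2}(z)$, with $|\nabla^j\chi|\le Cr^{-j}$ for $j\le2$. Then
\[
\Lap(\chi k)(p)=\chi(p)\Lap k(p)+k(p)\Lap\chi(p)
+\sum_{p'\sim p}\big(\chi(p)-\chi(p')\big)\big(k(p')-k(p)\big).
\]
The first term is $\one_z-\one_{z'}$. The others vanish unless
$r/8\le|p-z|<r$, and are $O(r^{-3})$ by \eqref{eq:dipole}. Now use
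$\sum f\Lap(\chi k)=\sum\chi k\,\Lap f$ and $\sum|\chi k|\le Cr$.
\end{proof}

\subsection{Green's functions on finite subcomplexes}
Let $G_q$ solve $\Lap G_q=\one_q$ on $F_n$ and vanish elsewhere.

\begin{lemma}\label{lem:green}
Let $q,z\in F_n$ and $z'=z+s\sim z$, and suppose that $y:=q/n$ has
$\dist(y,\partial\Dom)\ge\eps$. Then, uniformly in these data,
\[
G_q(z')-G_q(z)=a(z,q)-a(z',q)+o(1).
\]
If also $\dist(z/n,\partial\Dom)\ge\eps$, the last term is
$n^{-1}\nabla_1h(z/n,y)\cdot s+o(n^{-1})$.
\end{lemma}

\begin{proof}
By the maximum principle, $h$ is jointly continuous for $x\in\Dom$ and
$y$ in the compact range considered, hence bounded and uniformly
continuous. On $F_n\cup\partial F_n$ put
\[
w:=G_q+a(\cdot,q)-\kappa\log n-c_\Lat-h(\cdot/n,y).
\]
By \eqref{eq:kernel} and the boundary condition for $h$, we have
$w=o(1)$ on $\partial F_n$.

Fix $x_*$ inside $\Dom$ and $t\in(0,1)$, and let
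$h_t(x):=h(x_*+t(x-x_*),y)$. As $\Dom$ is convex, $h_t$ is harmonic near
$\Dom$, with third derivatives bounded on $\Dom$ uniformly in $y$.
Define $w_t$ like $w$, with $h_t$ in place of $h(\cdot,y)$. Since
$G_q+a(\cdot,q)$ is discrete harmonic on $F_n$, we have
$\Lap w_t=O(n^{-3})$ there. Also $\Lap|p|^2$ is a negative constant. So
for a suitable $C_t$, both functions $\pm w_t(p)+C_tn^{-3}|p|^2$ attain
their maximum on $\partial F_n$. It follows that
\[
\max|w|\le2\sup_\Dom|h_t-h(\cdot,y)|+o(1).
\]
Letting $n\to\infty$ and then $t\to1$ gives $\max|w|=o(1)$, which
implies the first claim.

For the second, take $r=\eps n/2$. On $B_r(z)$ we have
$\Lap w=O(n^{-3})$, so Lemma~\ref{lem:interior} gives
$w(z')-w(z)=o(n^{-1})$. It remains to Taylor expand $h$.
\end{proof}

Let $\mu\in\Pos_n$. By Lemma~\ref{lem:geom}, we may apply
Lemma~\ref{lem:green} to each term of $G_\mu=\sum_jb_jG_{p_j}$. At most
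one core is closer than $\eps n/2$ to a given $z$. Using
\eqref{eq:third} for that core and \eqref{eq:dipole} for the rest, we
obtain
\begin{equation}\label{eq:half}
\|\alpha_\mu\|_\infty\le1/\Num+o(1)<\tfrac12 .
\end{equation}
Taking $z=p_i$ instead, and using \eqref{eq:kernel} and
\eqref{eq:force}, we obtain
\begin{equation}\label{eq:core}
b_i\big(G_\mu(p_i+s)-G_\mu(p_i)\big)
=-1/\Num+n^{-1}\partial_i\E(x)\cdot s+o(n^{-1}).
\end{equation}

\subsection{Conclusion}
The form $\alpha_\mu=\codf G_\mu$ satisfies $\df\alpha_\mu=\mu$, and is
orthogonal to every $\df v$ because $\df\df=0$. Therefore
\begin{equation}\label{eq:pyth}
\df\alpha=\mu\quad\Longrightarrow\quad
\alpha=\alpha_\mu+\df v\ \text{ for some }v,\quad\text{and}\quad
\|\alpha\|^2=\|\alpha_\mu\|^2+\|\df v\|^2 .
\end{equation}
Join each core to $\partial F_n$ by a dual path. Adding $\pm1$ on each
bond crossed gives an integer--valued $1$--form $\omega$ with
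$\df\omega=\mu$. Then $\alpha_\mu-\omega=\df u_\mu$ for some $u_\mu$,
and $[\df u_\mu]=\{\alpha_\mu\}$ by \eqref{eq:half}. For small $\df v$
we have $\alpha_\mu+\df v\in[\df(u_\mu+v)]$, so $u_\mu$ is a local
minimiser by \eqref{eq:pyth}.

Conversely, let $u$ be a local minimiser containing $\mu$, so that
$\alpha_\mu+\df v\in[\df u]$ for some $v$. For $0<t<1$,
\[
E_n(u-tv)\le\tfrac12\lambda\|\alpha_\mu+(1-t)\df v\|^2
=E_n(u)-\tfrac12\lambda\,t(2-t)\|\df v\|^2 .
\]
Hence $\df v=0$. Thus $\df(u-u_\mu)$ is integer--valued, and $u$ is
equivalent to $u_\mu$. \qed

\section{Proof of Theorem~\ref{th:barrier}}\label{sec:barrier}
Let $l$ be the bond between the faces $p=p_i$ and $q=p_i+s$. Choose the
sign in $\zeta=\pm\one_l$ so that $\df\zeta=\nu-\mu=b_i(\one_q-\one_p)$,
and set
\[
f:=(\alpha_\mu,\zeta),\qquad f':=(\alpha_\nu,\zeta),\qquad R:=1+f-f'.
\]
By \eqref{eq:half}, $|f|$ and $|f'|$ are less than $\frac12$. So $R>0$,
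and $t_*:=(\frac12+f)/R$ lies in $(0,1)$. Since
$\df(\alpha_\mu+\zeta-\alpha_\nu)=0$, we can write
$\alpha_\mu+\zeta-\alpha_\nu=\df v$. As $\alpha_\mu$ and $\alpha_\nu$
are orthogonal to differentials,
\begin{equation}\label{eq:proj}
(\df w,\zeta)=(\df w,\df v)\ \text{ for all }w,\qquad\text{and so}\qquad
\|\df v\|^2=(\df v,\zeta)=R .
\end{equation}

\subsection{The lower bound}
Let $\gamma\in\Gamma_n(\mu\to\nu)$. The times at which $\gamma(t)$
contains $\mu$, and those at which it contains $\nu$, form two nonempty
closed sets covering $[0,1]$. So for some $t$ there are
$\alpha,\alpha'\in[\df\gamma(t)]$ with $\df\alpha=\mu$ and
$\df\alpha'=\nu$. They differ on some side $e$ of $p$. Changing $\alpha$
to $\alpha'$ on $e$ alone gives a form
$\alpha\pm\one_e\in[\df\gamma(t)]$ whose differential is not $\mu$, and
is therefore $\nu$. Hence $\pm\one_e=\zeta$. Both $\alpha$ and
$\alpha+\zeta$ are bounded by $\frac12$, so $(\alpha,\zeta)=-\frac12$.

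Write $\alpha=\alpha_\mu+\df w$. By \eqref{eq:proj} and the
Cauchy--Schwarz inequality,
$\frac12+f=-(\df w,\df v)\le\sqrt R\,\|\df w\|$. Now \eqref{eq:pyth}
gives
\[
E_n(\gamma(t))-E_n(u_\mu)=\tfrac12\lambda\|\df w\|^2
\ge\tfrac12\lambda R\,t_*^2 .
\]

\subsection{The optimal path}
Take $\gamma(t):=u_\mu-tv$ and $\alpha_t:=\alpha_\mu-t\,\df v$. Away
from $l$, $\alpha_t$ equals $(1-t)\alpha_\mu+t\alpha_\nu$, and so has
modulus less than $\frac12$. On $l$, $(\alpha_t,\zeta)=f-tR$ decreases
from $f$ to $f'-1$, passing $-\frac12$ at $t_*$. Thus $[\df\gamma(t)]$
consists of $\alpha_t$ for $t<t_*$, of
$\alpha_t+\zeta=\alpha_\nu+(1-t)\df v$ for $t>t_*$, and of both at
$t_*$. In particular $\gamma\in\Gamma_n(\mu\to\nu)$. Its energy is
$E_n(u_\mu)+\frac12\lambda Rt^2$ on $[0,t_*]$ and
$E_n(u_\nu)+\frac12\lambda R(1-t)^2$ on $[t_*,1]$, and so is largest at
$t_*$. The lower bound is attained, and we have the exact formula
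\begin{equation}\label{eq:exact}
\Tran_n(\mu\to\nu)=\frac{\lambda(\frac12+f)^2}{2R}
=\frac{\lambda R}{8}+\frac{\lambda(f+f')}{4}
+\frac{\lambda(f+f')^2}{8R}.
\end{equation}

\subsection{Conclusion}
We have $f=(G_\mu,\df\zeta)=b_i(G_\mu(q)-G_\mu(p))$, and likewise
$f'=b_i(G_\nu(q)-G_\nu(p))$. Applying \eqref{eq:core} to the hop and to
its reverse gives
\[
R=1-2/\Num+o(n^{-1}),\qquad
f+f'=2n^{-1}\partial_i\E(x)\cdot s+o(n^{-1}).
\]
Substituting in \eqref{eq:exact} proves the theorem. \qed

\section{Proof of Theorem~\ref{th:main}}\label{sec:ldp}
We use two standard facts about large deviations at speed $n$. A star on
$\Lambda$ denotes the Legendre transform.

\begin{enumerate}
\item[(GE)] Let $W^n$ be exponentially tight in
$\mathrm C([0,T];\R^k)$, with deterministic initial values tending to
$w_0$. Suppose that $\Lambda:\R^k\to\R$ is differentiable and that, for
every partition $(t_j)$ of $[0,T]$ and all $\theta_j\in\R^k$,
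\[
\frac1n\log\mathbb E\exp\Big(n\sum_j\theta_j\cdot
\big(W^n_{t_j}-W^n_{t_{j-1}}\big)\Big)
\to\sum_j(t_j-t_{j-1})\Lambda(\theta_j).
\]
Then $W^n$ satisfies a Large Deviations Principle. Its good rate
function is $\int_0^T\Lambda^*(\dot w)\dt$ on absolutely continuous
paths from $w_0$, and $+\infty$ elsewhere. This is the G\"artner--Ellis
theorem \cite[Theorem~2.3.6]{DZ} for the increments, lifted to paths as
in Mogulskii's theorem \cite[\S5.1]{DZ}; see also \cite{DZa}.
\item[(V)] If laws $P_n$ on a Polish space satisfy a Large Deviations
Principle with good rate function $\I_0$, and $\Phi$ is bounded and
continuous, then the measures $e^{-n\Phi}P_n$ satisfy the large
deviations upper and lower bounds with $\I_0+\Phi$. This is the tilted
form of Varadhan's lemma \cite[Theorem~III.17]{dH}.
\end{enumerate}

Modify $\E$ outside a neighbourhood of $\Pos$ so that it is smooth and
compactly supported in $\R^{2m}$. This extends $\xi_i$, $\Ham$ and
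$\Lag$. We consider two laws for a process on $(\frac1n\Lat^*)^m$
started at $X^n_0$.
\begin{itemize}
\item Under $\Prob^0_n$, every hop has rate $nA$, so the cores are
independent simple random walks.
\item Under $\Prob_n$, the rates are those of $X^n$ on
$\Pos_n\setminus\partial\Pos_n$, and $nAe^{\xi_i(x)\cdot s}$ elsewhere.
Thus \eqref{eq:rates} holds everywhere.
\end{itemize}
Let $Z^n$ be the path on $[0,T]$, interpolated linearly between time $0$
and the successive jump times, and constant after the last jump. It
stays within $d^\Lat/n$ of the process. Let $\sigma_i(t)$ be the sign of
core $i$, so that its available hops are $\sigma_iS$, and let
$Y^n_i(t):=\int_0^t\sigma_i$.

\subsection{The free walks}
For $\theta\in\R^2$ and $r\in\R$, put
\[
\Lambda(\theta,r):=\sqrt{r^2+\varphi(\theta)\varphi(-\theta)}-\varphi(0).
\]

\begin{lemma}\label{lem:free}
Under $\Prob^0_n$, the pair $(Z^n,Y^n)$ satisfies a Large Deviations
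Principle in the uniform norm. Its good rate function is
$\I_0(z,y)=\sum_i\int_0^T\Lambda^*(\dot z_i,\dot y_i)\dt$ on absolutely
continuous paths from $(x_0,0)$, and $+\infty$ elsewhere.
\end{lemma}

\begin{proof}
Consider one walk over a time interval of length $t$, with initial sign
$\sigma$ and displacement $\Delta$. By the Feynman--Kac formula, the
expectation of $\exp(n\theta\cdot\Delta+nr\int\sigma_i)$ is the entry
indexed by $\sigma$ of $e^{ntQ}(1,1)^T$, where
\[
Q=\begin{pmatrix}r-\varphi(0)&\varphi(\theta)\\
\varphi(-\theta)&-r-\varphi(0)\end{pmatrix}.
\]
The matrix $e^{ntQ}$ has positive entries, and $Q$ has a positive
eigenvector with eigenvalue $\Lambda(\theta,r)$. Comparing $(1,1)^T$
with this vector shows that the expectation is
$\exp(nt\Lambda(\theta,r)+O(1))$ for either sign. Independence and the
Markov property now give the limit required in (GE), with the function
$\sum_i\Lambda(\theta_i,r_i)$.

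Each $Y^n_i$ is $1$--Lipschitz, and the jump times form a Poisson
process of rate $Cn$. The probability that some interval
$[j\eta,(j+1)\eta]$ contains more than $n\delta$ jumps is at most
$\lceil T/\eta\rceil(eC\eta/\delta)^{n\delta}$. For each $\delta>0$ the
exponential rate of this bound tends to $-\infty$ as $\eta\to0$. This
controls the modulus of continuity of $Z^n$ and gives exponential
tightness.
\end{proof}

\subsection{The Lagrangian and the mobility}
By \eqref{eq:Ham},
\begin{equation}\label{eq:HamLam}
\Ham(x,\theta)=\sum_i\Big[\Lambda\big(\xi_i+\theta_i,-\od(\xi_i)\big)
+\varphi(0)-\ev(\xi_i)\Big].
\end{equation}
Write $\varphi(\theta)\varphi(-\theta)=e^{2u(\theta)}$. As $0$ is
interior to the convex hull of $S$, the function $u$ is strictly convex
and comparable to $|\theta|$ at infinity. The map
$u\mapsto\sqrt{r^2+e^{2u}}$ is convex and strictly increasing. So $\Ham$
is strictly convex in $\theta$, and $\log\Ham$ is comparable to
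$|\theta|$ at infinity, uniformly in $x$. Consequently the supremum
defining $\Lag$ is attained at a unique point $\theta(x,v)$, both
$\theta(x,v)$ and $\Lag$ are continuous, and
\begin{equation}\label{eq:growth}
C^{-1}|v|\log(1+|v|)-C\le\Lag(x,v)\le C|v|\log(1+|v|)+C .
\end{equation}
Since $\varphi(\xi)\varphi(-\xi)=\ev(\xi)^2-\od(\xi)^2$, we have
$\Ham(x,0)=0$. Hence $\Lag\ge0$, with equality exactly when
\begin{equation}\label{eq:zero}
v_i=\partial_{\theta_i}\Ham(x,0)
=\frac{\nabla_\xi[\varphi(\xi)\varphi(-\xi)]}{2\ev(\xi)}
\bigg|_{\xi=\xi_i(x)}\qquad\text{for all }i.
\end{equation}
If $S=-S$, this is
$\nabla\varphi(\xi_i)=A\sum_S\sinh(\xi_i\cdot s)s$. If $\Lat=\Tr$, the
differences of distinct elements of $S$ are the six vectors $\avec_j$,
so $\varphi(\xi)\varphi(-\xi)=A^2(3+\sum_j\cosh(\xi\cdot\avec_j))$. In
both cases \eqref{eq:zero} is the vector field in \eqref{eq:DDD}. It is
smooth and compactly supported, so it has a unique global flow, along
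which any path can be continued at no cost.

\subsection{The change of measure}

\begin{lemma}\label{lem:unstopped}
Under $\Prob_n$, the path $Z^n$ satisfies a Large Deviations Principle
in the uniform norm. Its good rate function is
$\I(z)=\int_0^T\Lag(z,\dot z)\dt$ on absolutely continuous paths from
$x_0$, and $+\infty$ elsewhere.
\end{lemma}

\begin{proof}
The logarithm of $\mathrm d\Prob_n/\mathrm d\Prob^0_n$ is the sum over
jumps of the logarithm of the ratio of rates, minus the time integral of
the difference of total rates. By \eqref{eq:rates}, a jump from $x$ to
$x'$ contributes
\[
\xi_i(x)\cdot s+o(1)=-nB\big[\E(x')-\E(x)\big]+o(1),
\]
so the sum telescopes. The total rate of core $i$ is $n\varphi(0)$ under
$\Prob^0_n$, and under $\Prob_n$ it is
\[
n\varphi(\sigma_i\xi_i)+o(n)=n\big[\ev(\xi_i)+\sigma_i\od(\xi_i)\big]+o(n).
\]
If $N$ is the number of jumps in $[0,T]$, it follows that
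\begin{equation}\label{eq:density}
\frac{\mathrm d\Prob_n}{\mathrm d\Prob^0_n}
=\exp\big(-n\Phi(Z^n,Y^n)+(n+N)\,o(1)\big),
\end{equation}
where, with $\xi_i=\xi_i(z(t))$,
\[
\Phi(z,y):=B\big[\E(z(T))-\E(z(0))\big]
+\sum_i\int_0^T\big[\ev(\xi_i)-\varphi(0)+\od(\xi_i)\,\dot y_i\big]\dt .
\]
We work on the closed set of continuous paths for which each $y_i$ is
$1$--Lipschitz. There $\Phi$ is bounded. It is also continuous, since
uniform convergence of $y_i$ implies weak convergence of $\dot y_i$ in
$L^2$.

Under both laws, $N$ is dominated by a Poisson variable of mean $Cn$.
So for every $c$ there is a $K$ such that $\{N>Kn\}$ has probability at
most $e^{-cn}$ under both. Off this event the error in
\eqref{eq:density} is $o(n)$. By Lemma~\ref{lem:free} and (V),
$(Z^n,Y^n)$ therefore has the good rate function $\I_0+\Phi$ under
$\Prob_n$. By the contraction principle, $Z^n$ has the good rate
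function $\inf_y(\I_0+\Phi)(\cdot,y)$.

It remains to compute this infimum. For absolutely continuous paths from
$(x_0,0)$, $\I_0+\Phi$ is the integral of
\[
\sum_i\big[\Lambda^*(\dot z_i,\dot y_i)-\xi_i\cdot\dot z_i
+\od(\xi_i)\,\dot y_i+\ev(\xi_i)-\varphi(0)\big].
\]
By Fenchel's inequality and \eqref{eq:HamLam}, this is at least
$\theta\cdot\dot z-\Ham(z,\theta)$ for any $\theta$, with equality if
\[
(\dot z_i,\dot y_i)=\nabla\Lambda\big(\xi_i+\theta_i,-\od(\xi_i)\big)
\qquad\text{for all }i.
\]
Choose $\theta=\theta(z,\dot z)$. The lower bound is then
$\Lag(z,\dot z)$, and the condition on $\dot z_i$ holds because $\theta$
is the maximiser. The condition on $\dot y_i$ defines an admissible $y$,
since $|\partial_r\Lambda|<1$. So the infimum is $\I(z)$.
\end{proof}

When $S=-S$ we have $\od=0$, and $Y^n$ plays no role. The action is then
the sum of the cost of the free walks, the excess jump rate and the
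change in energy. These are the three terms of the gradient flow
structure discussed in \cite{MPR,BP,H}.

\subsection{Stopping at the boundary}
For the lower bound we must move paths of $\Paths$ into $U$ at little
cost. If a path first touches $\partial\Pos$ at its final time, it is
enough to halt it slightly earlier. For general paths we use a theorem
of Kurdyka and Orro \cite{KO}, restated in
\cite[Proposition~5.1]{CFKP}: \emph{for any $\eta>0$, a semialgebraic
set is a finite union of subsets, in each of which the geodesic distance
is at most $1+\eta$ times the Euclidean distance.} It applies to $U$
because $\Dom$ is a polygon. The idea of chaining such pieces is also
from \cite{KO}.

\begin{lemma}\label{lem:approx}
Let $\J_T(x)<\infty$ and $\tau=\tau(x)$. There are absolutely continuous
paths $z_k:[0,\tau]\to U$ from $x_0$ which converge uniformly to $x$ and
satisfy $\int_0^\tau\Lag(z_k,\dot z_k)\dt\to\J_T(x)$.
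\end{lemma}

\begin{proof}
Write $x=\gamma\circ\ell$, where $\ell(t)=\int_0^t|\dot x|$ and $\gamma$
has unit speed on $[0,L]$, $L=\ell(\tau)$. We may assume that $L>0$. Fix
$k\ge2$, and choose $0=t_0<\dots<t_k=\tau$ with $\ell(t_j)=jL/k$.

Cover $U$ by relatively closed sets $U_1,\dots,U_K$ such that any two
points of one set are joined in $U$ by an arc of length at most $1+1/k$
times their distance. The relative closures of the Kurdyka--Orro pieces
with $\eta<1/k$ will do, since $U$ is open. Take a continuous path
$\tilde x$ in $U$ within $\delta$ of $x$. As $x_0\in U$, we may take
$\tilde x(0)=x_0$.

Start at time $t_{j-1}$. Some $U_i$ is visited by $\tilde x$ both at the
current time and at a later time in $[t_{j-1},t_j]$, because the sets
are closed and finite in number. Skip to its last visit in that
interval, and repeat. No set is used twice, so we reach $t_j$ in at most
$K$ steps. Hence $\tilde x(t_{j-1})$ and $\tilde x(t_j)$ are joined in
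$U$ by an arc of length at most
\[
(1+1/k)(L/k+2K\delta)\le(1+2/k)L/k,
\]
provided $\delta\le1/k$ is small enough. Traverse each arc at constant
speed in time $L/k$. This gives $(1+2/k)$--Lipschitz curves
$\gamma_k:[0,L]\to U$ which converge uniformly to $\gamma$.

Now $\gamma_k'\to\gamma'$ weakly in $L^2$ and
$\limsup\|\gamma_k'\|_{L^2}\le\|\gamma'\|_{L^2}$, so the convergence is
strong. The paths $z_k:=\gamma_k\circ\ell$ therefore satisfy
$|\dot z_k|\le2|\dot x|$ and $\dot z_k\to\dot x$ in $L^1$, hence almost
everywhere along a subsequence. By \eqref{eq:growth}, dominated
convergence applies to their actions.
\end{proof}

Let $\tau_n$ be the hitting time of $\partial\Pos_n$ under $\Prob_n$,
capped at $T$, and set $\bar X^n:=Z^n(\cdot\wedge\tau_n)$. This is the
interpolation of a copy of $X^n$. By Lemma~\ref{lem:geom},
\begin{equation}\label{eq:stop}
Z^n(t)\in U\ \text{ for }t\le\tau_n,\qquad\text{and}\qquad
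\rho(Z^n(\tau_n))\le\eps+C/n\ \text{ if }\tau_n<T .
\end{equation}
We show that $\bar X^n$ has the good rate function $\J_T$ in the uniform
norm.

\subsubsection*{Goodness}
Since $\Lag\ge0$ and paths can be continued at no cost, for $c\ge0$ we
have
\begin{equation}\label{eq:level}
\{\J_T\le c\}=\Paths\cap\big\{z(\cdot\wedge t):\ \I(z)\le c,\text{ and }
t=T\text{ or }z(t)\in\partial\Pos\big\}.
\end{equation}
The pairs $(z,t)$ on the right form a compact set, the map
$(z,t)\mapsto z(\cdot\wedge t)$ is continuous, and $\Paths$ is closed.
So $\{\J_T\le c\}$ is compact.

\subsubsection*{Upper bound}
Let $\mathcal C$ be closed and $0\le c<\inf_{\mathcal C}\J_T$. We claim
that for some $\delta>0$ and all large $n$,
\[
\bar X^n\in\mathcal C\quad\Longrightarrow\quad
\dist\big(Z^n,\{\I\le c\}\big)\ge\delta .
\]
If not, compactness gives realisations of $(Z^n,\tau_n)$ with
$\bar X^n\in\mathcal C$ which converge, along a subsequence, to some
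$(z,t)$ with $\I(z)\le c$. By \eqref{eq:stop} and \eqref{eq:level},
$z(\cdot\wedge t)$ lies in $\mathcal C\cap\{\J_T\le c\}$, which is
empty. This proves the claim, and Lemma~\ref{lem:unstopped} gives
$\limsup\frac1n\log\Prob_n[\bar X^n\in\mathcal C]\le-c$.

\subsubsection*{Lower bound}
Let $\J_T(x)<\infty$ and $\tau=\tau(x)$, and let $\delta>0$ be small.
Lemma~\ref{lem:approx} gives $z:[0,\tau]\to U$, starting at $x_0$ and
within $\delta$ of $x$, with action at most $\J_T(x)+\delta$. If
$\tau<T$, pick $x'\notin\Pos$ within $\delta$ of $x(\tau)$. Extend $z$
linearly so that $z(\tau+\delta)=x'$, and then continue it at no cost.
The linear piece has speed at most $2$, so in either case
$\I(z)\le\J_T(x)+C\delta$.

Suppose that $\|Z^n-z\|_\infty<\eta$, where $\eta<\delta$ is small and
$n$ is large. Then \eqref{eq:stop} forces
$\tau\le\tau_n\le\tau+\delta$, and so $\|\bar X^n-x\|_\infty<2\delta$.
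By Lemma~\ref{lem:unstopped},
\[
\liminf_{n\to\infty}\tfrac1n\log
\Prob_n\big[\|\bar X^n-x\|_\infty<2\delta\big]\ge-\J_T(x)-C\delta .
\]
Letting $\delta\to0$ gives the lower bound for open sets.

\subsection{Conclusion}
The Dawson--G\"artner theorem \cite[Theorem~4.6.1]{DZ} extends the
principle to the interpolated process on $[0,\infty)$, with good rate
function $\sup_T\J_T$; its restriction to $[0,T]$ differs from
$\bar X^n$ by $O(1/n)$. On either time interval, continuous paths embed
continuously in the Skorokhod space, and $X^n$ stays within $d^\Lat/n$
of its interpolation. So the principle passes to $X^n$ by exponential
equivalence \cite[Theorem~4.2.13]{DZ}.

The stopped solution of \eqref{eq:DDD} belongs to $\Paths$, being the
limit of the same solution halted slightly earlier, and it has zero cost
by \eqref{eq:zero}. Conversely, if $\J_T(x)=0$ then $x$ solves
\eqref{eq:DDD} on $[0,\tau(x)]$, and so at least until time $T$ or its
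first visit to $\partial\Pos$. \qed

\begin{thebibliography}{99}

\bibitem{ADGP} R.~Alicandro, L.~De~Luca, A.~Garroni and M.~Ponsiglione.
Metastability and dynamics of discrete topological singularities in two
dimensions: a $\Gamma$--convergence approach.
\emph{Arch. Ration. Mech. Anal.} 214 (2014), 269--330.

\bibitem{AO} M.~P.~Ariza and M.~Ortiz. Discrete crystal elasticity and
discrete dislocations in crystals. \emph{Arch. Ration. Mech. Anal.} 178
(2005), 149--226.

\bibitem{BP} G.~A.~Bonaschi and M.~A.~Peletier. Quadratic and
rate--independent limits for a large--deviations functional.
\emph{Contin. Mech. Thermodyn.} 28 (2016), 1191--1219.

\bibitem{Bu} U.~B\"ucking. Approximation of conformal mappings by circle
patterns. \emph{Geom. Dedicata} 137 (2008), 163--197.

\bibitem{BC} V.~V.~Bulatov and W.~Cai. \emph{Computer Simulations of
Dislocations}. Oxford University Press, 2006.

\bibitem{CFKP} J.-B.~Campesato, T.~Fukui, K.~Kurdyka and
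A.~Parusi\'nski. Arc spaces, motivic measure and Lipschitz geometry of
real algebraic sets. \emph{Math. Ann.} 374 (2019), 211--251.
arXiv:1807.05160.

\bibitem{CS} D.~Chelkak and S.~Smirnov. Discrete complex analysis on
isoradial graphs. \emph{Adv. Math.} 228 (2011), 1590--1630.

\bibitem{DZa} A.~Dembo and T.~Zajic. Large deviations: from empirical
mean and measure to partial sums process.
\emph{Stochastic Process. Appl.} 57 (1995), 191--224.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques
and Applications}, second edition. Springer, 1998.

\bibitem{DS} P.~G.~Doyle and J.~L.~Snell. \emph{Random Walks and
Electric Networks}. Mathematical Association of America, 1984.

\bibitem{Du} R.~J.~Duffin. Discrete potential theory.
\emph{Duke Math. J.} 20 (1953), 233--251.

\bibitem{FK} J.~Feng and T.~G.~Kurtz. \emph{Large Deviations for
Stochastic Processes}. American Mathematical Society, 2006.

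\bibitem{Ge} S.~Gerschgorin. Fehlerabsch\"atzung f\"ur das
Differenzenverfahren zur L\"osung partieller Differentialgleichungen.
\emph{Z. Angew. Math. Mech.} 10 (1930), 373--382.

\bibitem{dH} F.~den Hollander. \emph{Large Deviations}. American
Mathematical Society, 2000.

\bibitem{H} T.~Hudson. Upscaling a model for the thermally--driven
motion of screw dislocations. \emph{Arch. Ration. Mech. Anal.} 224
(2017), 291--352. Numbering refers to arXiv:1509.08898.

\bibitem{HJM} T.~Hudson, A.~Jantaraphum and P.~van Meurs. Simulations of
dislocation dynamics on an atomic lattice: the effect of collision
rules. arXiv:2605.30682, 2026.

\bibitem{HMP} T.~Hudson, P.~van Meurs and M.~A.~Peletier. Atomistic
origins of continuum dislocation dynamics.
\emph{Math. Models Methods Appl. Sci.} 30 (2020), 2557--2618.

\bibitem{HO} T.~Hudson and C.~Ortner. Analysis of stable screw
dislocation configurations in an antiplane lattice model.
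\emph{SIAM J. Math. Anal.} 47 (2015), 291--320.

\bibitem{Ke} R.~Kenyon. The Laplacian and Dirac operators on critical
planar graphs. \emph{Invent. Math.} 150 (2002), 409--439.

\bibitem{KO} K.~Kurdyka and P.~Orro. Distance g\'eod\'esique sur un
sous--analytique. \emph{Rev. Mat. Univ. Complut. Madrid} 10 (1997),
supplementary issue, 173--182.

\bibitem{Ma} R.~A.~Marcus. On the theory of oxidation--reduction
reactions involving electron transfer.~I. \emph{J. Chem. Phys.} 24
(1956), 966--978.

\bibitem{MPR} A.~Mielke, M.~A.~Peletier and D.~R.~M.~Renger. On the
relation between gradient flows and the large--deviation principle, with
applications to Markov chains and diffusion. \emph{Potential Anal.} 41
(2014), 1293--1327.

\end{thebibliography}

\end{document}
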